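\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\MVP}{\textsf{MVP}}
\newcommand{\Martingale}{\textsf{Martingale}}
\newcommand{\fishmonger}{\textsf{Fishmonger}}
\newcommand{\PCSA}{\textsf{PCSA}}

\title{A Short Proof of the $H_0/2$ Lower Bound\\ for Cardinality Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{cardinality sketch} is a small summary of a stream from which the number of distinct elements can be estimated. Pettie, Wang, and Yin showed that the \Martingale{} transform of a \emph{linearizable} sketch has memory-variance product at least $H_0/2\approx 1.63$, the value attained by \Martingale{} \fishmonger. Their theorem compares the entropy of a sketch with its probability of changing state over a window of cardinalities $[e^a,e^{a+d}]$. We make two contributions.
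\begin{itemize}
\item We prove the theorem in under a page, using the chain rule for entropy and the Taylor series of the logarithm. The proof needs an entropy bound at just one cardinality, and it reduces the error term from $O(d^{-1/4})$ to $e^{-d}$.
\item A second short argument gives the same bound for the \Martingale{} transform of \emph{every} mergeable sketch, linearizable or not.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sect:intro}

In \emph{cardinality estimation} we read a stream, keep a small \emph{sketch} of it, and report an estimate $\hat\lambda$ of the number $\lambda$ of distinct elements. A sketch is \emph{\textbf{mergeable}} if the sketches of two streams determine the sketch of their union. We assume the \textsc{random oracle model}, in which a uniformly random hash function is available at no cost. For the usual sketches the relative variance $\Var(\hat\lambda)/\lambda^2$ is inversely proportional to the number of bits stored, so designs are ranked by the product of the two, the \emph{memory-variance product} (\MVP).

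This paper concerns the main optimality theorem of Pettie, Wang, and Yin~\cite[Theorem~7]{PWY}, from which they derive a lower bound of $H_0/2$ on the \MVP{} of \Martingale{} \textsf{X} for linearizable \textsf{X}. Here
\[
H_0=\frac1{\ln 2}+\sum_{k\ge1}\frac{\log_2(1+1/k)}{k}.
\]
We obtain the following.
\begin{itemize}
\item Theorem~\ref{thm:main} is their theorem with a weaker hypothesis and a stronger conclusion. The idea is that the entropy of a sketch \emph{now} is at least a weighted sum of its \emph{future} state changes. A change between cardinalities $k\lambda$ and $(k+1)\lambda$ has weight $1/k$, and this accounts for the series defining $H_0$ term by term. The \MVP{} bound follows as Corollary~\ref{cor:mvp}, without the scale-invariance assumed in~\cite{PWY}.
\item Theorem~\ref{thm:mergeable} replaces linearizability by mergeability. It is conjectured in~\cite{PWY} that the $H_0/2$ bound holds beyond linearizable sketches, and this confirms the conjecture whenever the underlying sketch is mergeable. Theorem~\ref{thm:main} does not depend on this extension.
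\end{itemize}

\subsection{Prior Work: Mergeable Sketches}

The best known mergeable sketches are Flajolet and Martin's \PCSA~\cite{FM} and \textsf{HyperLogLog}~\cite{FFGM}. Pettie and Wang~\cite{PW} measured memory by Shannon entropy and accuracy by Fisher information. Their \fishmonger{} sketch, a compressed form of \PCSA, has \MVP{} $H_0/I_0\approx1.98$, where $I_0=\pi^2/6$. They also defined linearizable sketches and proved that none does better.

Jiang, Wang, and Yao~\cite{JWY} recently studied linearizable sketches with at most $2^B$ states. They bound $B$ from below in terms of either Fisher information or the probability of state change. A bound on the number of states is a stronger assumption than a bound on entropy, and their constants are larger. Their proof uses a monotone coupling, integrates over two shifted windows, decomposes each cell's contribution into layers, and treats the resulting extremal problem in three cases.

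\subsection{Prior Work: Non-Mergeable Sketches}

The \Martingale{} transform is due to Cohen~\cite{Cohen} and Ting~\cite{Ting}. It attaches to a sketch a running estimate $\hat\lambda$, initially zero. Whenever the state changes, $\hat\lambda$ grows by $1/P$, where $P$ was the probability that a new element would cause a change. Mergeability is lost, but the variance improves.

Pettie, Wang, and Yin~\cite{PWY} computed the \MVP{} of \Martingale{} \fishmonger{} to be $H_0/2$ and proved the matching lower bound. They integrate both the entropy and the normalized probability of state change over a window of log-cardinalities. They then verify two analytic properties of the integrands, which allow them to reuse the proof of the Fisher-information bound of~\cite{PW}. Table~\ref{tab:bounds} compares the resulting bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textsc{Source} & \textsc{Sketches} & \textsc{Memory measure} & \textsc{Error term}\\\hline
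\cite{PWY} & linearizable & entropy at all cardinalities & $O(d^{-1/4})$\\
\cite{JWY} & linearizable & $\log_2$ of the number of states & $O((\ln\ln d)/d)$\\\hline
Theorem~\ref{thm:main} & linearizable & entropy at one cardinality & $e^{-d}$\\
Theorem~\ref{thm:mergeable} & mergeable & entropy at one cardinality & $e^{-d}$\\\hline
\end{tabular}
\caption{Lower bounds on memory in terms of the probability of state change on a window $[e^a,e^{a+d}]$. The leading constant is $H_0/2$ except in the second row, where it is larger.}
\label{tab:bounds}
\end{table}

Our proof has the same starting point as~\cite{PW,PWY}, namely the cell-by-cell formulas~\eqref{eq:cells} and the monotonicity of their coefficients, which we rederive. An equivalent form of the expansion~\eqref{eq:taylor} appears in~\cite{JWY}, where it is used to establish monotonicity and log-convexity of auxiliary functions. The new step is to read each term of this expansion as a probability of state change at a later cardinality. The proof of the theorem then has no need to integrate the entropy over a window, so there are no boundary losses to estimate and no cases.

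\subsection{The Dartboard Model}

In the \emph{\textbf{dartboard model}}~\cite{Ting,PW} the space of hash values is divided into finitely or countably many \emph{cells} $c_0,c_1,\ldots$, with positive areas $p_0,p_1,\ldots$ summing to $1$. Each new element is a \emph{dart} that hits $c_i$ with probability $p_i$. In a given state, a cell is \emph{free} if a dart there would change the state, and \emph{occupied} otherwise. A cell that has been hit is occupied.

As in the theorem of~\cite{PWY}, the stream is Poissonized. Darts arrive as a Poisson process of rate $1$, and ``cardinality $\lambda$'' means time $\lambda$. Cells are thus hit independently, and $c_i$ has no dart at time $\lambda$ with probability $e^{-p_i\lambda}$.

\begin{definition}
Let $H(\lambda)$ be the entropy, in bits, of the state at time $\lambda$. Let $P_\lambda$ be the total area of its free cells, which is the probability that the next dart changes the state, and put $f(\lambda)=\E(P_\lambda)$.
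\end{definition}

\subsection{Linearizable Sketches}

Let $Z_i$ indicate that $c_i$ has been hit, let $Y_i$ indicate that it is occupied, and write $\Y_{i}=(Y_0,\ldots,Y_{i})$, with $\Y_{-1}$ empty.

\begin{definition}[\cite{PW}]
A sketch with state $(Y_0,Y_1,\ldots)$ is \emph{\textbf{linearizable}} if, for some ordering of the cells and some monotone $\phi:\{0,1\}^*\to\{0,1\}$,
\[
Y_i=Z_i\vee\phi(\Y_{i-1})\qquad\text{for all } i.
\]
We call $c_i$ \emph{forced} when $\phi(\Y_{i-1})=1$.
\end{definition}

For example, \PCSA{} forces no cells, while \textsf{HyperLogLog} forces the cells below a dart in the same column.

\subsection{Organization}

Section~\ref{sect:optimality} contains the whole proof of the main theorem, followed by its consequence for the \MVP. Section~\ref{sect:mergeable} extends both to mergeable sketches, and Section~\ref{sect:conclusion} states what is left open.

\section{Optimality of \Martingale{} \fishmonger}\label{sect:optimality}

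\subsection{Entropy and the Probability of State Change}

\begin{theorem}\label{thm:main}
For every linearizable sketch and every $\lambda>0$,
\begin{equation}\label{eq:key}
H(\lambda)\ln2\;\ge\;\lambda f(\lambda)+\sum_{k\ge1}\frac1k\int_{k\lambda}^{(k+1)\lambda}f(t)\,dt.
\end{equation}
Consequently, let $d=b-a>0$ and $\bar H,\bar R>0$. If $H(e^a)\le\bar H$, and $2\lambda\E(P_\lambda)\ge\bar R$ for all $\lambda\in[e^a,e^b]$, then
\begin{equation}\label{eq:ratio}
\frac{\bar H}{\bar R}\;\ge\;\frac{H_0}{2}\left(1-e^{-d}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $g_i(t)$ be the probability that $c_i$ is not forced at time $t$. By induction, $\Y_{i-1}$ is a monotone function of $Z_0,\ldots,Z_{i-1}$. Hence a forced cell stays forced, so $g_i$ is non-increasing, and $Z_i$ is independent of $\Y_{i-1}$. Given $\Y_{i-1}$, the bit $Y_i$ is $1$ if $c_i$ is forced and $Z_i$ otherwise. Linearity of expectation and the chain rule for entropy therefore give
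\begin{equation}\label{eq:cells}
f(t)=\sum_i g_i(t)\,p_ie^{-p_it},\qquad
H(\lambda)\ln2=\sum_i g_i(\lambda)\,h(e^{-p_i\lambda}),
\end{equation}
where $h(x)=-x\ln x-(1-x)\ln(1-x)$. The Taylor series of $\ln(1-x)$ shows that $h(x)=-x\ln x+\sum_{k\ge1}(x^k-x^{k+1})/k$. At $x=e^{-p_i\lambda}$ this reads
\begin{equation}\label{eq:taylor}
h(e^{-p_i\lambda})=\lambda p_ie^{-p_i\lambda}+\sum_{k\ge1}\frac1k\int_{k\lambda}^{(k+1)\lambda}p_ie^{-p_it}\,dt.
\end{equation}
Multiply~\eqref{eq:taylor} by $g_i(\lambda)$, use $g_i(\lambda)\ge g_i(t)$ inside the integrals, and sum over $i$. By~\eqref{eq:cells}, the result is~\eqref{eq:key}.

To deduce~\eqref{eq:ratio}, substitute $t=s\lambda$ in~\eqref{eq:key}, and write the series for $H_0$ in the same way:
\begin{equation}\label{eq:floor}
H(\lambda)\ln 2\;\ge\;\lambda f(\lambda)+\int_1^\infty\frac{\lambda f(s\lambda)}{\floor{s}}\,ds,
\qquad
H_0\ln2=1+\int_1^\infty\frac{ds}{s\floor{s}}.
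\end{equation}
Take $\lambda=e^a$. By hypothesis $\lambda f(s\lambda)\ge\bar R/(2s)$ for $1\le s\le e^d$, so
\[
\bar H\ln2\;\ge\;\frac{\bar R}{2}\left(H_0\ln2-\int_{e^d}^\infty\frac{ds}{s\floor{s}}\right).
\]
Since $s/2\le\floor{s}\le s$, the last integral is at most $2e^{-d}$, while $H_0\ln2\ge2$. This gives~\eqref{eq:ratio}.
\end{proof}

\begin{rem}
Theorem~7 of~\cite{PWY} assumes in addition that $d>1$ and that $H(\lambda)\le\bar H$ for \emph{all} $\lambda$. Its conclusion is
\[
\frac{\bar H}{\bar R}\;\ge\;\frac{H_0}{2}\cdot\frac{1-\epsilon}{1+\frac{344+4\sqrt d}{d}\,\frac{H_0}{I_0}\,(1-\epsilon)},
\qquad \epsilon=\max\left(8d^{-1/4},\,5e^{-d/2}\right),
\]
which has content when $\epsilon<1$, that is, when $d>4096$.\footnote{For smaller $d$ the factor $1-\epsilon$ is non-positive and the bound has to be read as vacuous. The printed quotient cannot be taken literally throughout that range, as it has a pole between $d=500$ and $d=600$.}
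In that range the second factor is at most $1-\epsilon\le1-e^{-d}$, so~\eqref{eq:ratio} implies it.
\end{rem}

\begin{rem}
The only inequality used to prove~\eqref{eq:key} is $g_i(\lambda)\ge g_i(t)$. For \PCSA{} we have $g_i\equiv1$, and~\eqref{eq:key} is an equality at every $\lambda$, whatever the cell areas. This explains why the optimal sketch is a compressed \PCSA.
\end{rem}

\subsection{The Memory-Variance Product}

Let $\hat\lambda_t$ be the \Martingale{} estimate at time $t$. We assume that $P_t>0$ almost surely for every $t$, as is necessary for the estimate to be unbiased. It then jumps by $1/P_t$ at rate $P_t$, so $\hat\lambda_t-t$ is a martingale whose quadratic variation is the sum of its squared jumps. A square-integrable martingale started at zero has variance equal to its expected quadratic variation~\cite[Chapter~II]{Protter}. Hence, whenever the variance is finite,
\begin{equation}\label{eq:var}
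\Var(\hat\lambda_t)=\int_0^t\E(1/P_u)\,du.
\end{equation}
This is the Poissonized form of the variance formula in~\cite{PWY}.

\begin{cor}\label{cor:mvp}
Suppose a linearizable sketch as above has $H(t)\le\bar H$ and $\Var(\hat\lambda_t)\le\delta t^2$ for all $t\ge t_0>0$. Then $\bar H\delta\ge H_0/2$.
\end{cor}

\begin{proof}
Put $V(t)=\int_0^t du/f(u)$. By~\eqref{eq:var} and Jensen's inequality, $V(t)\le\delta t^2$ for $t\ge t_0$. For $A\ge t_0$ and $d>0$, integration by parts gives
\[
\int_A^{Ae^d}\frac{dt}{t^2f(t)}=\left[\frac{V(t)}{t^2}\right]_A^{Ae^d}+2\int_A^{Ae^d}\frac{V(t)}{t^3}\,dt\;\le\;\delta(1+2d).
\]
As $\int_A^{Ae^d}dt/t=d$, the Cauchy--Schwarz inequality yields $\int_A^{Ae^d}f(t)\,dt\ge d^2/(\delta(1+2d))$. Now divide the inequality in~\eqref{eq:floor} by $\lambda$, integrate over $\lambda\in[t_0,t_0e^d]$, and apply this bound with $A=st_0$ for each $s\ge1$:
\[
d\,\bar H\ln2\;\ge\;\frac{d^2}{\delta(1+2d)}\left(1+\int_1^\infty\frac{ds}{s\floor{s}}\right)=\frac{d^2H_0\ln2}{\delta(1+2d)}.
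\]
Thus $\bar H\delta\ge H_0\,d/(1+2d)$, and we let $d\to\infty$.
\end{proof}

\section{Beyond Linearizable Sketches}\label{sect:mergeable}

Linearizability was used only to prove~\eqref{eq:key}, where it supplied an order on the cells for the chain rule. Without such an order we can still apply the chain rule to the \emph{darts}, in order of arrival.

The state of a mergeable sketch is a function $\sigma(X)$ of the finite set $X$ of cells that have been hit, and $\sigma(X\cup X')$ is determined by $\sigma(X)$ and $\sigma(X')$. A cell $c$ is occupied in $\sigma(X)$ when $\sigma(X\cup\{c\})=\sigma(X)$. We need two properties.
\begin{description}
\item[(M1)] Every cell of $X$ is occupied in $\sigma(X)$.
\item[(M2)] If $X\subseteq X'$ and $c$ is occupied in $\sigma(X)$, then $c$ is occupied in $\sigma(X')$.
\end{description}
The first is immediate. For the second, merge both sides of $\sigma(X\cup\{c\})=\sigma(X)$ with $\sigma(X')$.

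\begin{theorem}\label{thm:mergeable}
Theorem~\ref{thm:main} and Corollary~\ref{cor:mvp} hold for every mergeable sketch.
\end{theorem}

\begin{proof}
It suffices to prove~\eqref{eq:key}. Cut $(0,\lambda]$ into $n$ intervals of length $\eta=\lambda/n$, and let $X_j$ be the set of cells hit during the $j$th. These sets are independent, and the state at time $\lambda$ is $S=\sigma(X_1\cup\cdots\cup X_n)$. Write $X_{<j}=(X_1,\ldots,X_{j-1})$ and
\[
Q_{ij}=\Pr(c_i\text{ is free in }S\mid X_{<j}).
\]
We measure mutual information $I$ and relative entropy $D$ in nats, and write $\mathcal{L}$ for a conditional law. By the chain rule for mutual information~\cite[Chapter~2]{CT},
\[
H(\lambda)\ln2=\sum_{j=1}^n I(S;X_j\mid X_{<j})
=\sum_{j=1}^n\sum_x\Pr(X_j=x)\;\E\,D\bigl(\mathcal L(S\mid X_{<j},X_j=x)\,\big\|\,\mathcal L(S\mid X_{<j})\bigr).
\]
All terms are non-negative. Keep only those with $x=\{c_i\}$, for which $\Pr(X_j=x)\ge\eta e^{-\eta}p_i$. In such a term, the event that $c_i$ is occupied has probability $1$ under the first law, by (M1), and probability $1-Q_{ij}$ under the second. Jensen's inequality gives $D(\mu\|\nu)\ge-\ln\nu(\mathcal E)$ for any event $\mathcal E$ with $\mu(\mathcal E)=1$. The relative entropy is therefore at least $-\ln(1-Q_{ij})=\sum_{k\ge1}Q_{ij}^k/k$, and
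\begin{equation}\label{eq:moments}
H(\lambda)\ln2\;\ge\;e^{-\eta}\sum_{k\ge1}\frac{\eta}{k}\sum_{j=1}^n\sum_i p_i\,\E(Q_{ij}^k).
\end{equation}

Fix $j$ and $k$, and let $m=n-j+1$. Extend the prefix $X_{<j}$ to time $\lambda$ in $k$ independent ways, each extension lasting $m\eta$. Then $\E(Q_{ij}^k)$ is the probability that $c_i$ is free in all $k$ resulting states. Now pool the prefix and all $k$ extensions. The pooled darts are distributed as a stream of duration
\[
(j-1)\eta+km\eta=\lambda+(k-1)m\eta.
\]
By (M2), a cell that is free for the pooled stream is free in each of the $k$ states. Hence $\sum_ip_i\E(Q_{ij}^k)\ge f(\lambda+(k-1)m\eta)$, and~\eqref{eq:moments} gives
\[
H(\lambda)\ln2\;\ge\;e^{-\eta}\sum_{k\ge1}\frac1k\sum_{m=1}^n\eta\,f\bigl(\lambda+(k-1)m\eta\bigr).
\]
By (M2) again, $f$ is monotone, so the inner Riemann sums converge as $n\to\infty$. Fatou's lemma for the sum over $k$ yields
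\[
H(\lambda)\ln2\;\ge\;\lambda f(\lambda)+\sum_{k\ge2}\frac1{k(k-1)}\int_\lambda^{k\lambda}f(t)\,dt.
\]
For each $\ell\ge1$, the interval $[\ell\lambda,(\ell+1)\lambda]$ receives total weight $\sum_{k>\ell}\frac1{k(k-1)}=\frac1\ell$. This is~\eqref{eq:key}.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

The $H_0/2$ lower bound follows from one inequality,~\eqref{eq:key}, between the present entropy of a sketch and its future state changes. For linearizable sketches this inequality is the series expansion of the binary entropy, summed over the cells. For general mergeable sketches the same weights arise from pooling independent continuations of the stream.

Two parts of the conjecture in~\cite{PWY} are not settled here. One is the $H_0/2$ bound when the underlying dartboard sketch depends on the order of the stream, in which case (M2) is unavailable. The other is the Fisher-information bound $H_0/I_0$ for mergeable sketches that are not linearizable.

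\end{document}
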